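# Haldane insulator and Mott glass for one-dimensional polar bosons on disordered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the weak-tunnelling phase diagram of the extended Bose–Hubbard chain at unit filling with uniform random disorder of strength $\Delta$. The chain is a Mott insulator for $\Delta<U/2-V$ and a Haldane insulator for $0<\Delta<\min\{V-U/2,(U-V)/2\}$. Above these boundaries the charge gap vanishes. The Haldane insulator arises from the density wave at arbitrarily weak disorder. It has string order and a charge gap, but neither density-wave order nor a neutral gap, so it is also a Mott glass. Its averaged, charge-resolved entanglement spectrum is exactly doubly degenerate. At any tunnelling, we show that disorder broadens a continuous Mott–Haldane transition with vanishing charge gap into a region of nonzero width, which excludes a Y-shaped boundary.

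## 1. Introduction

Dipolar gases in optical lattices allow on-site repulsion, inter-site repulsion and disorder to be varied separately. Their simplest description is the extended Bose–Hubbard model (EBHM). In one dimension and at unit filling it has three insulating phases: the Mott insulator (MI), the density wave (DW) and the Haldane insulator (HI) [1,2]. Disorder adds the compressible Bose glass [3,4].

Deng, Citro, Orignac, Minguzzi and Santos studied the disordered chain by DMRG and bosonization [5,6]. They concluded that any random disorder turns the DW into a Bose glass. They predicted that the MI–HI boundary has a V shape for Luttinger parameter $K_a<3/4$ and a Y shape, with a direct transition, for $K_a>3/4$. They also proposed a combination of entanglement eigenvalues as an indicator of the phases.

The closest later work is the Monte Carlo study of Lv and Wang [7]. At $V=3U/4$ and $t=0.21U$ they found that string order survives the melting of the DW, and they identified the resulting phase with the gapped HI. We know of no proof that the random EBHM has a Haldane phase. Rigorous strong-coupling expansions [8] need a gap above the classical ground states, which a random DW lacks. The recent proof of the Haldane gap [9] concerns the clean Heisenberg chain.

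A related question is whether short-range interactions and generic disorder can produce a Mott glass, an incompressible but gapless phase. Its existence was proposed on the basis of variational, renormalization group and zero-tunnelling arguments [10], and was then disputed for the sine-Gordon description of the Mott state [11].

In this work we prove that the random EBHM has a phase that is both a Haldane insulator and a Mott glass, and we find its exact boundaries at weak tunnelling. The occupations are not truncated. The main new tool is a multiscale estimate that establishes a charge gap without any control of the neutral excitations.

## 2. The model, method and phase diagrams

We consider an open chain of $L$ sites with $t,U>0$ and $V\ge0$:

$$
H=-t\sum_{x=1}^{L-1}(b_x^\dagger b_{x+1}+\mathrm{h.c.})+E_{\rm cl}(n),
$$

$$
E_{\rm cl}(n)=\sum_{x=1}^L\Big[\frac U2n_x(n_x-1)-\mu_xn_x\Big]+V\sum_{x=1}^{L-1}n_xn_{x+1}.
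$$

Here $\mu_x=\mu-\epsilon_x$. In the random model the $\epsilon_x$ are independent and uniform in $[-\Delta,\Delta]$, and $\mathbb E$ denotes the disorder average.

### 2.1. Observables

Let $F_L$ be the ground-state energy, minimized over the particle number $N$, and let $e(\mu)=\lim F_L/L$. The *charge gap* $g(V,\Delta)$ is the length of the interval of $\mu$ on which $e$ has slope $-1$, that is, the width of the unit-filling plateau.

With $\delta n_x=1-n_x$, the parity, string and DW observables are

$$
P_{ij}=(-1)^{\sum_{i<l<j}\delta n_l},\qquad S_{ij}=\delta n_iP_{ij}\delta n_j,\qquad M=\sum_x(-1)^xn_x .
$$

### 2.2. The incompressible phases

Define two windows of chemical potential, each with an index $\nu$:

$$
J_0=(3V,\;U+V)\quad(V<U/2),\qquad J_1=(U+V,\;\min\{2U,3V\})\quad(U/2<V<U).
$$

The window $J_1$ has a simple meaning at $t=0$. Disorder forces domain walls into the DW $2020\ldots$. The neutral wall $20\underline{1}20$ costs $2V-U/2$. The charged walls $0\underline{11}0$ and $2\underline{11}2$ cost $V+\mu-3U/2$ and $5V-U/2-\mu$. Inside $J_1$ the neutral wall is the cheapest, and triple occupancy is unfavourable.

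**Theorem 1.** *Let $\nu\in\{0,1\}$ and $\gamma>0$. There are $t_0,C,L_0$, depending only on $U,V,\gamma$, such that the following holds for $t\le t_0$, $L\ge L_0$ and every sequence $\mu_x\in J_\nu$ at distance at least $\gamma$ from the ends of $J_\nu$.*

*(a) The ground state is unique and has $N=L+\nu$. Every state with another particle number has energy at least $F_L+\gamma/2$.*

*(b) If $\nu=0$, then $\langle P_{ij}\rangle\ge1-Ct$ for all $i<j$.*

*(c) If $\nu=1$, then for $1\le x<y-1$ and $y<L$,*

$$
\sum_{i=x,x+1}\ \sum_{j=y,y+1}\langle S_{ij}\rangle\le-1+Ct .
$$

The clean DW also has string order. The next theorem shows that the disordered phase is not a DW, and that it is gapless. For the eigenstates $|m\rangle$ with excitation energies $\omega_m$, let

$$
\chi_\Omega(O)=\sum_{0<\omega_m<\Omega}\frac{|\langle m|O|0\rangle|^2}{\omega_m}
$$

be the low-frequency part of the susceptibility of $O$. For the observables used below, only neutral excitations contribute.

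**Theorem 2.** *In the random model, let $\Delta>0$ and let $[\mu-\Delta,\mu+\Delta]\subset J_1$ be at distance at least $\gamma$ from the ends of $J_1$. For $t\le t_0(U,V,\gamma)$:*

*(a) $\langle M^2\rangle/L^2\to0$ almost surely.*

*(b) $\liminf_{L\to\infty}L^{-1}\sum_x\mathbb E\chi_\Omega(n_x)>0$ for every $\Omega>0$.*

Since $t_0$ does not depend on $\Delta$, these statements include $\Delta\ll t$.

### 2.3. Phase diagram of the disordered EBHM

The interval $[\mu-\Delta,\mu+\Delta]$ fits in one of the windows exactly when $\Delta<\Delta_c(V)$, with $\Delta_c$ as follows.

| Range of $V$ | $\Delta_c(V)$ | Phase for $0<\Delta<\Delta_c$ and small $t$ |
|---|---|---|
| $V\le U/2$ | $U/2-V$ | Mott insulator |
| $U/2\le V\le U$ | $\min\{V-U/2,\,(U-V)/2\}$ | gapless Haldane insulator |
| $V\ge U$ | $0$ | none |

Theorem 1(a) gives $g>0$ in these two triangles. Their boundaries are sharp.

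**Theorem 3.** *(a) If $\Delta>\Delta_c(V)$, then $g(V,\Delta)=0$ for all sufficiently small $t$.*

*(b) For all $t,U,V$ one has $g(V,\Delta)\le\max\{0,\,g(V,0)-2\Delta\}$. If $g(V_c,0)=0$, then for each $\Delta>0$ the charge gap vanishes on an open interval of $V$ containing $V_c$.*

The clean MI–HI line considered in [5] is a Luttinger liquid, so $g(V_c,0)=0$ on it. Part (b) then excludes a Y shape, whatever the value of $K_a$.

If one accepts the bosonization estimate $g(V,0)\propto|V-V_c|^{1/(2-2K_a)}$, the intervening region has width at least of order $\Delta^{2-2K_a}$. The criterion $K_a=3/4$ may still decide whether this region contains a superfluid.

## 3. Height-function approach at weak tunnelling

Write $\tilde H=H-F_L\ge0$. Trial states have finitely many nonzero components in the occupation basis. Constants $C$ do not depend on $L$, on the state or on the particular potential. In this section they are also uniform in $t\le U$. Lemmas 1–3 hold for any $t$ and any bounded $\mu_x$, with constants that depend on bounds for these parameters.

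### 3.1. Three variational estimates

We use repeatedly that $|\langle b_x^\dagger b_{x+1}+\mathrm{h.c.}\rangle|\le\langle n_x+n_{x+1}\rangle$.

**Lemma 1.** *Every normalized state satisfies $\max_x\langle n_x^2\rangle\le C(1+\langle\tilde H\rangle)$.*

*Proof.* Let the maximum $A$ be attained at $y$. Measure $n_y$ and empty that site. This removes its on-site energy, two nonnegative $V$ terms, and two hopping terms of modulus at most $2t\sqrt A$ each. The resulting mixed state has energy at least $F_L$, so

$$
0\le\langle\tilde H\rangle-UA/2+(U/2+|\mu_y|+4t)\sqrt A .\qquad\square
$$

For an interval $I$, let $\Gamma_I(n)\ge0$ be the largest decrease of $E_{\rm cl}$ that can be obtained by changing the occupations in $I$. The change need not conserve $N$.

**Lemma 2.** *Every normalized state satisfies*

$$
\langle\Gamma_I\rangle\le\langle\tilde H\rangle+Ct(|I|+3)(1+\langle\tilde H\rangle).
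$$

*Proof.* Measure the occupations in $I$ and on its two neighbours, then replace those in $I$ by an optimal choice. The classical energy decreases by $\langle\Gamma_I\rangle$. At most $|I|+3$ hopping terms are set to zero, and the others are unchanged. Bound the former by Lemma 1. $\square$

The third estimate is a form of the IMS localization formula [12].

**Lemma 3.** *Let $\varphi$ be normalized, and let $u(n)=(u_j(n))_j$ be a real unit vector for each $n$ in its support. Suppose that a hop across the bond $(y,y+1)$, within the support, changes $u$ by at most $d_y$ in norm. Then*

$$
\sum_j\langle u_j\varphi|\tilde H|u_j\varphi\rangle\le\langle\tilde H\rangle+Ct\,(1+\langle\tilde H\rangle)\sum_yd_y^2 . \tag{1}
$$

*If $\psi$ is a ground state and $f(n)$ is a real function that changes by at most $d_y$ under such hops, then*

$$
\langle f\psi|\tilde H|f\psi\rangle\le Ct\sum_yd_y^2 . \tag{2}
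$$

*Proof.* The left side of (1), minus $\langle\tilde H\rangle$, equals

$$
-\tfrac12\sum_{n,n'}\overline{\varphi(n)}\,H(n,n')\,\varphi(n')\,|u(n)-u(n')|^2 .
$$

Hops across $(y,y+1)$ contribute at most $\frac t2d_y^2\langle n_y+n_{y+1}\rangle$. Apply Lemma 1. Since $\tilde H\psi=0$, the left side of (2) is given by the same expression with $\psi,f$ in place of $\varphi,u$. $\square$

### 3.2. Heights and classical defects

Following den Nijs and Rommelse [13], define heights by $h_0=0$ and $h_x-h_{x-1}=n_x-1$. Thus $h_L=N-L$. To define heights on all of $\mathbb Z$, we continue the configuration outside the chain. The continuation does not enter the energy.

We then introduce a *marker* $s_x\in\{0,1\}$.

- For $\nu=0$, continue by $n_x=1$. Set $s_x=1$ exactly when $h_x=0$.
- For $\nu=1$, continue as $\ldots2020\,[n_1\ldots n_L]\,0202\ldots$. Set $s_x=1$ exactly when $\{h_{x-1},h_x,h_{x+1}\}=\{0,1\}$ as sets.

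Both markers have the following properties.

**(M1)** A hop across $(y,y+1)$ changes $s_x$ only for $|x-y|\le1$.

**(M2)** One has $s_x=1$ for $x<0$. For $x>L$, the marker is a constant that depends only on $N$.

The constant in (M2) equals 1 exactly when $N=L+\nu$.

Put $p=\lceil(V+\gamma)/2\gamma\rceil$, $r=2p+4$ and $L_0=2p+2$. Call $x$ *quiet* if $\Gamma_I<\gamma$ for $I=[x-r,x+r]\cap[1,L]$.

**Lemma 4.** *If $x$ is quiet, then $s_x=s_{x+1}$. For $\nu=1$, moreover, $n_{x+1}\le2$, and if $n_{x+1}=1$ its neighbours are a 0 and a 2.*

*Proof.* We may assume that one of $x,x+1,x+2$ lies in the chain. Then $I'=[x-r+1,x+r-1]\cap[1,L]$ has at least $2p+2$ sites.

Let $z_y$ be the total occupation of the neighbours of $y$ within the chain. Adding a particle at $y$ lowers the energy by $\mu_y-Un_y-Vz_y$. Removing one lowers it by $U(n_y-1)+Vz_y-\mu_y$. For $y\in I$, both quantities must be less than $\gamma$. Inserting the bounds on $\mu_y$ gives $n_y\le2$ and the following rules.

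| | $n_y=0$ | $n_y=1$ | $n_y=2$ |
|---|---|---|---|
| $\nu=0$ | $z_y\ge4$ | not needed | $z_y=0$ |
| $\nu=1$ | $z_y\ge3$ | $z_y=2$ | $z_y\le1$ |

*Case $\nu=0$.* A single 0 or 2 in $I'$ forces the pattern $2020\ldots$ throughout $I'$. Replace $2p$ consecutive interior sites of $I'$ by ones. The energy changes by at most

$$
V-p(U-2V)+p(\max\mu_y-\min\mu_y)\le V-2p\gamma\le-\gamma .
$$

This contradicts quietness. Hence $n_y=1$ on $I'$, and $s_x=s_{x+1}$.

*Case $\nu=1$.* Two adjacent ones force ones throughout $I'$. Replace $2p$ consecutive interior sites by $2020\ldots$ or by $0202\ldots$. The potential terms cancel in the average over these two choices. The better choice therefore changes the energy by at most

$$
V-p(2V-U)\le V-2p\gamma\le-\gamma ,
$$

again a contradiction.

So no two adjacent ones occur. The rules also exclude $00$ and $22$, and they place each 1 between a 0 and a 2. These statements remain true next to the ends of the chain, where the continuation supplies a 0.

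It follows that $h_{x-1},\ldots,h_{x+2}$ take two adjacent values, and that any three consecutive ones among them take both. Hence $s_x=s_{x+1}$. $\square$

A *window* $W$ is an interval of $\mathbb Z$ whose length is a power of 2. If $s$ is not constant on $W$, then $W$ contains a site that is not quiet. Apply Lemma 2 to the sites of the chain within distance $r$ of $W$. This gives a third property.

**(M3)** If $|W|\le2^{20}$, every normalized state supported on configurations with $s$ nonconstant on $W$ satisfies

$$
1+\langle\tilde H\rangle\ge\frac{1+\gamma}{1+Ct}.
$$

### 3.3. Locating a defect at bounded cost

A state with the wrong charge contains a defect somewhere. Measuring the whole chain to find it would cost an energy of order $tL$. We instead narrow down its position one scale at a time, at a total cost of order $t$.

Let $m_W$ be the mean of $s_x$ over $W$.

**Proposition 5.** *Let a marker satisfy (M1)–(M3), and let $t$ be sufficiently small.*

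*(i) For any window $W$, every normalized state supported on $\{|m_W-\frac12|\le\frac14\}$ has $\langle\tilde H\rangle\ge\gamma/2$.*

*(ii) The same bound holds in each particle-number sector in which $s_x=0$ for $x>L$.*

*(iii) In a ground state, $\mathrm{Prob}(s_x=0)\le Ct$ for every $x$.*

*Proof.* (i) Set

$$
\eta_k=2^{-k/4},\qquad\theta_k=\tfrac14+\sum_{j\ge k}\eta_j ,
$$

so that $\frac14<\theta_k<\frac12$ for $k\ge20$. Let $a_k$ be the infimum of $1+\langle\tilde H\rangle$ over all windows of length $2^k$ and all normalized states supported on $\{|m_W-\frac12|\le\theta_k\}$. By (M3), $a_{20}\ge(1+\gamma)/(1+Ct)$.

Take $k\ge20$, $\ell=2^k$, a window $W$ of length $2\ell$, and a state supported on $\{|m_W-\frac12|\le\theta_{k+1}\}$. Let $W_0,\ldots,W_\ell$ be the successive subwindows of length $\ell$, and define

$$
f_j=\big(\theta_k-|m_{W_j}-\tfrac12|\big)_+,\qquad u=f/|f| .
$$

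We have $m_{W_0}+m_{W_\ell}=2m_W$ and $|m_{W_{j+1}}-m_{W_j}|\le1/\ell$. Thus, for each configuration, some $j_*$ satisfies $|m_{W_{j_*}}-m_W|\le1/\ell$.

For $|j-j_*|\le\eta_k\ell/4$ it follows that

$$
f_j\ge\eta_k-\eta_k/4-1/\ell\ge\eta_k/2 .
$$

There are at least $\eta_k\ell/4$ such indices. Hence $|f|^2\ge\eta_k^3\ell/16$ on the support of the state.

By (M1), a hop changes each $f_j$ by at most $3/\ell$, so $|f-f'|^2\le18/\ell$. Therefore

$$
|u-u'|^2\le\frac{|f-f'|^2}{|f|\,|f'|}\le\frac{288}{\eta_k^3\ell^2}.
$$

Only $2\ell+2$ bonds can change $u$. Consequently $\sum_yd_y^2\le C/(\eta_k^3\ell)=C2^{-k/4}$.

Each $u_j\varphi$ is supported on $\{|m_{W_j}-\frac12|\le\theta_k\}$. Equation (1) now gives

$$
a_k\le(1+Ct\,2^{-k/4})\,a_{k+1}.
$$

The product of these factors converges, so $a_k\ge(1+\gamma)e^{-Ct}$ for all $k\ge20$. For small $t$ this is at least $1+\gamma/2$. Shorter windows are covered directly by (M3).

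(ii) In such a sector, a sufficiently long window centred at the origin has $|m_W-\frac12|\le\frac14$ for every configuration, by (M2). Apply (i).

(iii) Use (2) with $f=(\frac14-|m_W-\frac12|)_+$, for which $\sum_yd_y^2\le C/|W|$. Together with (i), this gives $\frac\gamma2\langle f^2\rangle\le Ct/|W|$. Hence

$$
\mathrm{Prob}\big(\tfrac13\le m_W\le\tfrac23\big)\le Ct/|W| . \tag{3}
$$

Suppose $s_x=0$, and consider the windows $[x,x+2^k)$. Their means start at 0 and, by (ii), tend to 1. At the first $k$ for which the mean reaches $\frac13$, it is at most $(\frac13+1)/2=\frac23$. Summing (3) over $k$ proves (iii). $\square$

### 3.4. Proof of Theorem 1

Proposition 5(ii) gives the particle number and the gap in (a). Uniqueness within that sector follows from the Perron–Frobenius theorem.

Part (b) follows from Proposition 5(iii), since $P_{ij}=(-1)^{h_i-h_{j-1}}$.

For (c), suppose that $h_{i-1},h_i,h_{j-1},h_j\in\{0,1\}$. Then

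$$
\delta n_i=(-1)^{h_i}\delta n_i^2,\qquad\delta n_j=-(-1)^{h_{j-1}}\delta n_j^2,
$$

and so $S_{ij}=-\delta n_i^2\delta n_j^2$. Also, $s_x=1$ implies $\delta n_x^2+\delta n_{x+1}^2\ge1$. The sum in (c) is therefore at most $-1$ on the event $s_x=s_y=1$, whose probability is at least $1-Ct$.

Outside this event we use

$$
|S_{ij}|\le1+n_i(n_i-2)_++n_j(n_j-2)_+ .
$$

Lowering $n_i\ge3$ to 2 gains at least $\gamma(n_i-2)+\frac U2(n_i-2)(n_i-3)$, which is bounded below by a constant times $n_i(n_i-2)$. Lemma 2 then gives $\langle n_i(n_i-2)_+\rangle\le Ct$ in the ground state. This proves (c). $\square$

## 4. Disorder averages and phase boundaries

From here on, constants may depend on $\Delta$ and on the range of $\mu$. Let $F_I$ be the ground-state energy of an isolated interval $I$. For adjacent intervals,

$$
|F_{I\cup I'}-F_I-F_{I'}|\le C . \tag{4}
$$

To see this, use as trial states the product of the two ground states and the restrictions of the joint ground state. Lemma 1 bounds the connecting bond in both cases.

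For periodic potentials, and for random potentials with a periodic term added, (4) and the law of large numbers give $F_L/L\to e$ almost surely. They also give $|\mathbb EF_L-Le|\le C$ when $L$ is a multiple of the period.

The energy $F_L$ is concave in the potential. By Lemma 1 it is $C$-Lipschitz in each $\epsilon_x$.

Let $\sigma_x=(-1)^x$. Denote by $\mathcal E_\Delta(v)$ the energy density for the potential $\epsilon+v\sigma$. Translation by one site shows that it is even in $v$.

### 4.1. Absence of density-wave order

We prove Theorem 2(a) by adapting the Aizenman–Wehr form of the Imry–Ma argument [14,15].

On a chain of even length $\ell$, and for $0<v\le U$, put

$$
D=F_\ell(\epsilon+v\sigma)-F_\ell(\epsilon-v\sigma),\qquad c_x=\mathbb E\,\partial D/\partial\epsilon_x .
$$

The function $\mathbb E[D\,|\,\epsilon_x]$ is $C$-Lipschitz, and its values at $\pm\Delta$ differ by $2\Delta|c_x|$. Near one endpoint it therefore differs from its mean by at least $\Delta|c_x|/2$, on an interval of length at least $\Delta|c_x|/2C$. Its variance is thus at least a constant times $|c_x|^3$.

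These conditional expectations are orthogonal after centring, and $|D|\le Cv\ell$. Hence $\sum_x|c_x|^3\le Cv^2\ell^2$. Hölder's inequality gives

$$
\sum_x|c_x|\le C\ell\,(v^2\ell)^{1/3}.
$$

The function $\Phi(v)=\mathbb EF_\ell(\epsilon+v\sigma)$ is concave, and $\Phi'(v)-\Phi'(-v)=\sum_x\sigma_xc_x$. Thus

$$
2\Phi(0)-\Phi(v)-\Phi(-v)\le v\sum_x|c_x| .
$$

Dividing by $\ell$ and choosing $\ell$ of order $v^{-5/4}$, we find

$$
\mathcal E_\Delta(0)-\mathcal E_\Delta(v)\le C/\ell+Cv^{5/3}\ell^{1/3}\le Cv^{5/4}. \tag{5}
$$

Now let $\psi$ be the ground state of a chain of length $L$. Put $u_\pm=\sin[\frac\pi4(1\pm w)]$, where $w$ is $M/\sqrt L$ truncated to $[-1,1]$. Then

$$
\sum_yd_y^2\le C,\qquad(u_+^2-u_-^2)M\ge|M|-\sqrt L .
$$

Use $u_\pm\psi$ as trial states for $H\mp vM$. By (1),

$$
v\langle|M|\rangle\le F_L(\epsilon)-\min_\pm F_L(\epsilon\mp v\sigma)+C+v\sqrt L .
$$

With (5), this gives $\limsup\langle|M|\rangle/L\le Cv^{1/4}$ almost surely. Let $v\to0$ along a sequence and use $|M|\le N=L+1$. $\square$

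### 4.2. Gapless neutral excitations

We first show that the clean chain is ordered.

**Lemma 6.** *For $\mu$ and $t$ as in Theorem 2, $\mathcal E_0(v)\le\mathcal E_0(0)-|v|/2$.*

*Proof.* Take $\epsilon=0$. The trial configuration $2020\ldots$ gives $\mathcal E_0(0)\le U/2-\mu$. Hence infinitely many $L$ satisfy $F_L-F_{L-1}\le3U/4-\mu$. Fix a large such $L$.

Define a new marker by $s'_x=1$ exactly when $s_x=1$ and $h_x\equiv x\pmod2$. It satisfies (M1) and (M2).

If $s'_x\ne s'_{x+1}$, then by Lemma 4 either $x$ is not quiet, or $n_{x+1}=1$ lies between a 0 and a 2. In the second case, delete the site $x+1$ after the measurement in the proof of Lemma 2. This lowers $E_{\rm cl}$ by $2V-\mu$ and leaves a state of the clean chain of length $L-1$. Moreover,

$$
F_{L-1}+2V-\mu\ge F_L+U/4\ge F_L+\gamma ,
$$

because $V>U/2$ and $2\gamma\le|J_1|\le U/3$. Thus each measurement outcome gains at least $\gamma$, and (M3) holds for $s'$.

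Proposition 5(iii) now gives $n_x-1=-\sigma_x$ with probability at least $1-Ct$. By Lemma 1 and the Cauchy–Schwarz inequality, $\langle M\rangle\le-L/2$ for small $t$ and large $L$. Using this state as a trial state proves the claim for $v>0$, and evenness gives the rest. $\square$

*Proof of Theorem 2(b).* Take a block $B$ of even length $R$ anywhere in the chain, and fix the potential outside it. On $B$, consider

$$
\epsilon_x=\xi_x+v\sigma_x,\qquad|\xi_x|\le1/R,\qquad|v|\le v_0=A/R .
$$

For fixed $A$ and large $R$, these potentials lie in $[-\Delta,\Delta]$.

By (4), the total energy $F(v)$ equals $R\mathcal E_0(v)$ plus a constant, up to an error bounded independently of $A$, $R$ and $L$. By Lemma 6 we can fix $A$ so that

$$
1\le2F(0)-F(v_0)-F(-v_0)=2\int_{-v_0}^{v_0}(v_0-|v|)\,\chi_\infty(M_B)\,dv ,
$$

where $M_B=\sum_{x\in B}\sigma_xn_x$. The equality is second-order perturbation theory. It applies because the ground state is unique for all these potentials, by Theorem 1.

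Equation (2) gives $\sum_m\omega_m|\langle m|M_B|0\rangle|^2\le CtR$. The frequencies $\omega_m\ge\Omega$ therefore contribute at most $CtA^2/(R\Omega^2)$ to the right side. Choose $R$ so that this is at most $\frac12$. Then

$$
\int_{-v_0}^{v_0}\chi_\Omega(M_B)\,dv\ge\frac1{4v_0}.
$$

For each $v$, the allowed $\xi$ describe a set of potentials on $B$ of probability $(R\Delta)^{-R}$. Averaging over $\xi$, $v$ and the outside potential gives

$$
\mathbb E\chi_\Omega(M_B)\ge\frac{(R\Delta)^{-R}}{8v_0^2},
$$

uniformly in $L$ and in the position of $B$. Finally, $\chi_\Omega(M_B)\le R\sum_{x\in B}\chi_\Omega(n_x)$. Sum over disjoint blocks. $\square$

### 4.3. Rare regions and the Mott–Haldane transition

The following lemma is a rigorous form of the rare-region argument of [4,16].

**Lemma 7.** *Suppose that the random model has density 1 on $[\mu_0-a,\mu_0+a]$, with $a>0$. Then so does every periodic potential with values in $[-\Delta,\Delta]$.*

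*Proof.* Put

$$
\kappa_I=F_I(\mu_0)-\tfrac12\big[F_I(\mu_0-a)+F_I(\mu_0+a)\big]\ge0 .
$$

By hypothesis, $\kappa_{[1,L]}/L\to0$. By (4), each cut changes $\kappa$ by at most $2C$.

Suppose that some finite block potential had $\kappa_B>4C+2$. Blocks with nearly that potential occur with positive frequency and have $\kappa_B>4C+1$. Cutting them out, and discarding the nonnegative contributions of the other pieces, would give $\liminf\kappa_{[1,L]}/L>0$.

Thus $\kappa_B$ is bounded uniformly over all blocks and potentials. The energy density of every periodic potential is consequently affine on the interval.

To compare the slopes, interpolate linearly between two periodic potentials with a parameter $\tau\in[0,1]$. Write the energy density as $f(\tau)-(\mu-\mu_0)\rho(\tau)$. Joint concavity in $(\tau,\mu)$ gives

$$
a|\rho(\tau)-\rho(\tau')|\le2f\Big(\frac{\tau+\tau'}2\Big)-f(\tau)-f(\tau') .
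$$

Sum over a partition of $[0,1]$ into $k$ equal parts. Since $f$ is concave and Lipschitz, the sum of the right sides is $O(1/k)$. Hence $\rho(0)=\rho(1)$.

Periodic repetitions of long typical blocks approximate the random energy density, by (4). The common density is therefore 1. $\square$

*Proof of Theorem 3(b).* Apply Lemma 7 to the constant potentials in $[-\Delta,\Delta]$. A random plateau of width $g>0$ then implies a clean plateau of width at least $g+2\Delta$.

The clean energy density is continuous in $V$, by Lemma 1. Hence $g(V,0)$ is upper semicontinuous. If $g(V_c,0)=0$, then $g(V,0)<2\Delta$ in a neighbourhood of $V_c$. $\square$

### 4.4. Sharpness of the boundaries

We prove Theorem 3(a). For any periodic potential,

$$
e_{t=0}(\mu+2t)\le e_t(\mu)\le e_{t=0}(\mu).
$$

For small $t$, unit density is thus confined to a fixed compact range of $\mu$, and the concave functions $e_t$ converge to $e_{t=0}$.

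It suffices to find, for each $\mu$, a periodic potential in $[-\Delta,\Delta]$ whose classical density stays away from 1, on one side, near $\mu$. The same then holds at small $t$ in a smaller neighbourhood. Compactness and Lemma 7 complete the proof.

**Case $\mu+\Delta>2U$.** Take a constant $\mu_x=\mu'>2U$, and put $V'=\min\{V,U/2\}$. By convexity, the energy per site at density $\rho$ is at least

$$
(U/2+V')\rho^2-(U/2+\mu')\rho .
$$

For $\rho\le1$ this is at least $V'-\mu'$, a value attained by $111\ldots$ or by $2020\ldots$. Adding particles on a sparse set of occupied sites of that pattern lowers the energy strictly. Hence the density exceeds 1.

**Case $\mu+\Delta\le2U$.** Since $\Delta>\Delta_c(V)$, we can choose $a<b$ in $[\mu-\Delta,\mu+\Delta]$ such that

$$
b<2U,\qquad b-a>\max\{0,U-2V\},\qquad\text{and either }b<U+V\text{ or }a>3V .
$$

Indeed, for $V\le U/2$ the interval $[\mu-\Delta,\mu+\Delta]$ is longer than $J_0$. It therefore extends below $3V$ or above $U+V$, and we take its part below $U+V$ or above $3V$, respectively, slightly shortened. For $V>U/2$ it extends below $U+V$ or above $3V$, and a short subinterval suffices. These strict inequalities persist under small changes of $\mu$.

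Let $\mu_x$ repeat the block $(b,a,b,\ldots,a,b)$ of length $2R+1$. In a classical ground state, the single-site moves of Lemma 4 give $n_x\le2$ and one of two alternatives:

- If $b<U+V$, every 2 has only empty neighbours. Thus $n_x+n_{x+1}\le2$ on every bond.
- If $a>3V$, every 0 lies between two 2's. Thus $n_x+n_{x+1}\ge2$ on every bond.

Let $Z$ be the number of bonds with $n_x+n_{x+1}\ne2$. Then $|N-L|\ge Z/2-C$.

Between such bonds the configuration is $111\ldots$ or $2020\ldots$. Since the period is odd, the energy is at least $Le_*-C_R(Z+1)$, where

$$
e_*=V'-\frac{(R+1)b+Ra}{2R+1}.
$$

The trial configuration that repeats the block $(2,0,2,\ldots,0,2)$ has energy per period

$$
(R+1)(U-2b)+4V=(2R+1)e_*-R\big[b-a-\max\{0,U-2V\}\big]+O(1).
$$

For large $R$ this is strictly below $(2R+1)e_*$. Hence $Z$ is at least proportional to $L$, and the density stays away from 1. $\square$

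## 5. Entanglement spectra

In the clean HI, inversion symmetry makes the entanglement spectrum doubly degenerate [17]. Each disorder realization breaks this symmetry.

The indicator of [5] is $\zeta=\lambda_1^T-\lambda_2^T+\lambda_3^T-\lambda_4^T$, where $\lambda_j^T$ is the $j$th largest eigenvalue of the reduced density matrix, averaged over cuts. It cannot separate the phases at very weak tunnelling. At fixed $L$ and generic potential, the ground state tends to a single configuration as $t\to0$, so $\zeta\to1$ in every phase.

The degeneracy reappears if the eigenvalues are sorted by charge before they are averaged. Let $\lambda_j(x,q)$ be the $j$th largest eigenvalue of the reduced density matrix of $[1,x]$ in the sector $h_x=q$. Define

$$
\bar\lambda_j(q)=\frac1{L-1}\sum_{x=1}^{L-1}\mathbb E\lambda_j(x,q),\qquad p(q)=\sum_j\bar\lambda_j(q).
$$

**Theorem 4.** *In the random model under the hypotheses of Theorem 1,*

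$$
\bar\lambda_j(q)=\bar\lambda_j(\nu-q)\quad\text{for all }j,q,\qquad\sum_qq\,p(q)=\frac\nu2 .
$$

*In the HI every averaged level therefore has an exactly degenerate partner, and $p(0)=p(1)\ge\frac12-Ct$. In the MI the unpaired sector has weight $p(0)\ge1-Ct$.*

*Proof.* Reflecting the potential preserves its distribution and reflects the unique ground state. This exchanges the two sides of each cut and preserves the Schmidt values. By Theorem 1(a), the excess charges of the two sides sum to $\nu$. Hence

$$
\mathbb E\lambda_j(x,q)=\mathbb E\lambda_j(L-x,\nu-q).
$$

Summing over $x$ gives the symmetry, and with it the mean charge. The weights follow from $\sum_j\lambda_j(x,q)=\mathrm{Prob}(h_x=q)$ and Proposition 5(iii). $\square$

Quantization by a symmetry that holds only on average is known for gapped free particles and in the classification of average topological phases [18,19]. Here it holds exactly, at finite $L$, in an interacting phase with no neutral gap.

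## 6. Conclusions and perspectives

We have obtained the weak-tunnelling phase diagram of the random extended Bose–Hubbard chain at unit filling. For $U/2<V<U$, weak disorder destroys the density wave but preserves the charge gap and the string order. The resulting phase is a Haldane insulator, in agreement with the simulations of [7] at larger tunnelling, and not the compressible glass proposed in [5,6]. It also has gapless neutral excitations, which makes it a Mott glass in a short-range model with generic disorder. Its origin lies in neutral density-wave walls, so it does not contradict the sine-Gordon analysis of [11]. For $V>U$ and small enough tunnelling, the disordered chain has no charge gap.

Some questions remain open. Our $t_0$ is very small and does not reach the values used in simulations; only Theorem 3(b) holds at all tunnelling strengths. We have proved gaplessness for the averaged local density response, but not for the uniform optical conductivity used in [10]. We have also not determined which parts of the region with zero charge gap are glassy and which are superfluid.
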